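\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage{geometry}

\title{Gaps in GEM samples and coupon collecting with blanks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GEM}{\mathsf{GEM}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\Hbul}{H_{\bullet}}
\newcommand{\ed}{\overset{d}{{}={}}}
\newcommand{\giv}{\,|\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We give a short discrete proof of the theorem of Pitman and Yakubovich that the gaps between order statistics in a sample of size $n$ from $\GEM(0,\theta)$ are independent geometric$(i/(i+\theta))$ variables. The sample is identified with the numbers of blanks, increased by one, that a coupon collector receives before first obtaining each of $n$ types of coupon. The $i$th gap is then the number of blanks received while $i$ types are missing. The only fact used about the beta$(1,\theta)$ stick-breaking factors $H$ is that $\BE(1-H)^k=\theta/(\theta+k)$.
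\end{abstract}

\tableofcontents

\section{Introduction}

Consider a sequence $\Hbul=(H_1,H_2,\ldots)$ of independent and identically distributed (i.i.d.)\ variables with the beta$(1,\theta)$ density $\theta(1-x)^{\theta-1}$ on $(0,1)$, where $\theta>0$. The stick-breaking weights $P_b:=H_b\prod_{c<b}(1-H_c)$ form the \emph{$\GEM(0,\theta)$ random discrete distribution} on the positive integers. A \emph{sample} from it is a sequence $X_1,X_2,\ldots$ which is conditionally i.i.d.\ given $\Hbul$, with
\begin{equation}\label{tail}
\BP(X_j>a\giv\Hbul)=\prod_{b=1}^{a}(1-H_b)\qquad(a=0,1,2,\ldots).
\end{equation}
Write $X_{1:n}\le\cdots\le X_{n:n}$ for the order statistics of $X_1,\ldots,X_n$, and put $X_{0:n}:=1$. Our subject is the joint law of the \emph{gaps}
\[
G_{i:n}:=X_{n-i+1:n}-X_{n-i:n}\qquad(1\le i\le n).
\]
A variable $G$ is called geometric$(p)$ if $\BP(G\ge g)=(1-p)^g$ for $g=0,1,2,\ldots$.

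\begin{theorem}[{Pitman and Yakubovich \cite[Theorem 1.1]{PY17}}]\label{thm:gaps}
For every $\theta>0$ and $n\ge1$, the gaps $G_{1:n},\ldots,G_{n:n}$ of a sample from $\GEM(0,\theta)$ are independent, and $G_{i:n}$ is geometric$(i/(i+\theta))$, with mean $\theta/i$.
\end{theorem}

As shown in \cite{PY17}, this result leads quickly to the sampling formulas of Ewens and of Donnelly and Tavar\'e, and to a central limit theorem for the sample maximum.

The original proof, which goes back to \cite[Lemma 2]{PY16}, realizes the sample by dropping uniform points on the broken stick and passes to a logarithmic scale. It then combines three results: Ignatov's description \cite{Ignatov} of the break points as a Poisson process, the Sukhatme--R\'enyi representation \cite{Renyi} of exponential order statistics, and the fact that an exponential mixture of Poisson laws is geometric.

There is also a computational route. The probability of a given sample is a product of mixed moments $\BE H^r(1-H)^s$, as in \cite[\S2.1]{PY19}. Miller \cite[Lemma 2.2]{Miller} evaluated this product by beta integrals and a telescoping product of gamma functions. He does not state Theorem~\ref{thm:gaps}, but it follows from his formula on counting the rearrangements of the sample and regrouping the factors by gaps. The same mixed moments give the transition probabilities of the tail count Markov chain studied in \cite{PY19} and \cite[\S2]{DPT}, which provides another approach to the limiting gaps as $n\to\infty$.

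The proof in Section~\ref{sec:coupons} uses no point processes, continuous order statistics, beta or gamma functions, or enumeration. Its one calculation is
\begin{equation}\label{moment}
\BE(1-H_b)^k=\int_0^1\theta(1-x)^{\theta+k-1}\,dx=\frac{\theta}{\theta+k}\qquad(k=0,1,2,\ldots).
\end{equation}
The idea is to read the right side as the chance that a blank coupon, of weight $\theta$, turns up before any of $k$ specified coupons of weight $1$. This identifies the sample with a function of one i.i.d.\ sequence of coupons, in which the gaps are counted in successive stages of the collection.

The tools are old. The division of a collector's progress into independent geometric stages is classical \cite[\S IX.3]{Feller}, and blank coupons appear for instance in \cite{ABS}. A distinguished object of weight $\theta$ is familiar from Hoppe's urn \cite{Hoppe}, though here there is no reinforcement. Closest to our Lemma~\ref{lem:coupons} is the work of Mai, Scherer and Shenkman \cite{MSS} on the multivariate geometric laws of Arnold \cite{Arnold}, which are the laws of first occurrence times in a sequence of i.i.d.\ random sets. They use joint survival functions to connect these laws with conditionally i.i.d.\ sequences directed by a random walk, and the lemma is an instance of that connection. The contribution of this note is to take the random sets to be the stretches between blanks in a coupon sequence, and to deduce Theorem~\ref{thm:gaps} from that choice. No result from these works is needed below.

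\section{Coupon sequences associated with GEM samples}
\label{sec:coupons}

Fix $n\ge1$. A collector receives an infinite i.i.d.\ sequence of coupons. Each is \emph{blank} with probability $\theta/(\theta+n)$, and of \emph{type} $j$ with probability $1/(\theta+n)$ for $j=1,\ldots,n$. Almost surely, blanks and all $n$ types occur infinitely often. Let
\[
Y_j:=1+\text{the number of blanks before the first coupon of type $j$}\qquad(1\le j\le n).
\]
If $A$ is a set of $k$ types, then
\begin{equation}\label{race}
\BP(\text{$g$ blanks arrive before any coupon with type in $A$})=\Bigl(\frac{\theta}{\theta+k}\Bigr)^{g}\qquad(g=0,1,2,\ldots).
\end{equation}
Indeed, after the types outside $A$ are discarded, the remaining coupons are i.i.d., each blank with probability $\theta/(\theta+k)$, and the event says that the first $g$ of them are blank.

\begin{lemma}\label{lem:coupons}
For a sample from $\GEM(0,\theta)$, we have $(X_1,\ldots,X_n)\ed(Y_1,\ldots,Y_n)$.
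\end{lemma}

\begin{proof}
Fix integers $a_1,\ldots,a_n\ge0$. For $b\ge1$ let $A_b:=\{j:a_j\ge b\}$, which is empty for large $b$. By \eqref{tail}, the independence of the $H_b$, and \eqref{moment},
\begin{equation}\label{survival}
\BP(X_j>a_j\text{ for all }j)=\BE\prod_{b\ge1}(1-H_b)^{|A_b|}=\prod_{b\ge1}\frac{\theta}{\theta+|A_b|}.
\end{equation}
Now cut the coupon sequence after each blank. The resulting \emph{rounds} are i.i.d., and $Y_j$ is the index of the first round containing type $j$. So $Y_j>a_j$ for all $j$ if and only if, for every $b$, round $b$ contains no type in $A_b$. By \eqref{race} with $g=1$, this event also has the probability \eqref{survival}. Thus the two vectors have the same joint survival function, hence the same law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
By the lemma we may take $X_j=Y_j$ for $1\le j\le n$. Listing the types in the order in which they are first collected puts the $Y_j$ in weakly increasing order. Therefore
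\[
G_{i:n}=\text{the number of blanks received while exactly $i$ types are missing}\qquad(1\le i\le n).
\]
Condition on the coupons received up to the first moment when exactly $i$ types are missing. These coupons determine the set $A$ of missing types and the gaps $G_{i+1:n},\ldots,G_{n:n}$, while the subsequent coupons are still i.i.d.\ with their original law. So by \eqref{race} the conditional probability that $G_{i:n}\ge g$ is $(\theta/(\theta+i))^g$. Hence, for each $i$, the gap $G_{i:n}$ is geometric$(i/(i+\theta))$, with mean $\theta/i$, and is independent of $(G_{i+1:n},\ldots,G_{n:n})$.
\end{proof}

For example, take $n=4$ and write $0$ for a blank. A coupon sequence beginning
\[
0\mid 3\;1\;3\;0\mid 0\mid 1\;4\;0\mid 2\;\cdots,
\]
with bars between the rounds, gives $(Y_1,\ldots,Y_4)=(2,5,2,4)$. The numbers of blanks received with $4,3,2,1$ types missing are $1,0,2,1$. These are the successive differences of $1,2,2,4,5$.

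\begin{remark}
The link with the proof in \cite{PY17} is Poissonization. If the coupons arrive at the times of an independent Poisson process of rate $\theta+n$, the blanks form Ignatov's process, and the first arrivals of the $n$ types form an independent exponential sample. Only the order of the arrivals matters for the gaps, and \eqref{survival} makes it unnecessary to introduce their times.
\end{remark}

\section{Applications}

We indicate how two known formulas appear from this point of view. The first concerns the sample maximum, which corresponds to the round in which the collection is completed.

\begin{corollary}[\cite{PY16,PY17}]
The maximum $X_{n:n}$ of a $\GEM(0,\theta)$ sample is distributed as $1+G_1+\cdots+G_n$, for independent geometric$(i/(i+\theta))$ variables $G_i$.
\end{corollary}

\begin{proof}
The gaps add up to $X_{n:n}-1$.
\end{proof}

The second is Miller's formula, now obtained without evaluating any mixed moments.

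\begin{corollary}[{\cite[Lemma 2.2]{Miller}}]
Let $(x_1,\ldots,x_n)$ be a vector of positive integers with gaps $g_1,\ldots,g_n$, in which the value $b$ occurs $n_b$ times. In sampling from $\GEM(0,\theta)$,
\[
\BP(X_j=x_j\text{ for }1\le j\le n)=\frac{\prod_{b\ge1} n_b!}{(\theta+1)\cdots(\theta+n)}\,\prod_{i=1}^n\Bigl(\frac{\theta}{\theta+i}\Bigr)^{g_i}.
\]
\end{corollary}

\begin{proof}
The sample has gaps $g_1,\ldots,g_n$ exactly when it is a rearrangement of $(x_1,\ldots,x_n)$. By Theorem~\ref{thm:gaps} this has probability $\prod_{i=1}^n\frac{i}{\theta+i}\bigl(\frac{\theta}{\theta+i}\bigr)^{g_i}$. By exchangeability, the $n!/\prod_b n_b!$ distinct rearrangements are equally likely.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS}
E.~Anceaume, Y.~Busnel, and B.~Sericola, \emph{New results on a generalized coupon collector problem using Markov chains}, J. Appl. Probab. \textbf{52} (2015), 405--418. arXiv:1402.5245.

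\bibitem{Arnold}
B.~C. Arnold, \emph{A characterization of the exponential distribution by multivariate geometric compounding}, Sankhy\=a Ser. A \textbf{37} (1975), 164--173.

\bibitem{DPT}
J.-J. Duchamps, J.~Pitman, and W.~Tang, \emph{Renewal sequences and record chains related to multiple zeta sums}, Trans. Amer. Math. Soc. \textbf{371} (2019), 5731--5755. arXiv:1707.07776.

\bibitem{Feller}
W.~Feller, \emph{An introduction to probability theory and its applications. Vol.~I}, third ed., Wiley, New York, 1968.

\bibitem{Hoppe}
F.~M. Hoppe, \emph{P\'olya-like urns and the Ewens' sampling formula}, J. Math. Biol. \textbf{20} (1984), 91--94.

\bibitem{Ignatov}
Ts.~Ignatov, \emph{On a constant arising in the asymptotic theory of symmetric groups, and on Poisson--Dirichlet measures}, Theory Probab. Appl. \textbf{27} (1982), 136--147.

\bibitem{MSS}
J.-F. Mai, M.~Scherer, and N.~Shenkman, \emph{Multivariate geometric distributions, (logarithmically) monotone sequences, and infinitely divisible laws}, J. Multivariate Anal. \textbf{115} (2013), 457--480. Version with erratum: arXiv:2002.00767.

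\bibitem{Miller}
J.~W. Miller, \emph{An elementary derivation of the Chinese restaurant process from Sethuraman's stick-breaking process}, Statist. Probab. Lett. \textbf{146} (2019), 112--117. Numbering as in arXiv:1801.00513.

\bibitem{PY16}
J.~Pitman and Yu.~Yakubovich, \emph{Successive maxima of samples from a GEM distribution}, preprint, 2016. arXiv:1609.01601.

\bibitem{PY17}
J.~Pitman and Yu.~Yakubovich, \emph{Extremes and gaps in sampling from a GEM random discrete distribution}, Electron. J. Probab. \textbf{22} (2017), no.~44, 1--26. arXiv:1701.06294.

\bibitem{PY19}
J.~Pitman and Yu.~Yakubovich, \emph{Gaps and interleaving of point processes in sampling from a residual allocation model}, Bernoulli \textbf{25} (2019), no.~4B, 3623--3651. arXiv:1804.10248.

\bibitem{Renyi}
A.~R\'enyi, \emph{On the theory of order statistics}, Acta Math. Acad. Sci. Hungar. \textbf{4} (1953), 191--231.

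\end{thebibliography}

\end{document}
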